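# Integrable extended van der Waals models to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first law of thermodynamics turns a gradient expansion of the internal energy of a fluid into a viscous conservation law for its volume. Giglio, Landolfi and Moro found a four-parameter family of such laws that the Cole–Hopf transformation linearises. We determine all the integrable ones, at every order of the expansion and without prescribing a linearisation. Up to Miura transformations they are parametrised by two functions of the volume, the mean field energy and the viscous central invariant. All of them arise from an implicit Cole–Hopf transformation, in which the Gibbs potential is a level set of a superposition of exponentials. This proves the conjecture of Arsie, Lorenzoni and Moro on integrable viscous conservation laws and shows that every non-vanishing invariant occurs. We also prove that models of finite order have an affine invariant, and we list all those of first order. The thermodynamic limit obeys Maxwell's rule, and the family contains the Soave–Redlich–Kwong and Peng–Robinson equations of state exactly.

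*Keywords:* van der Waals model, viscous conservation laws, integrability, Miura transformations

## 1. Introduction

The van der Waals equation of state
$$\Big(P+\frac a{v^2}\Big)(v-b)=RT \tag{1}$$
is the simplest description of a fluid that condenses. In the variables $x=P/T$ and $t=1/T$ it is an implicit solution of a conservation law $v_t=\varepsilon_x$, whose flux is the molar internal energy. The critical point is then a gradient catastrophe and the phase transition is a shock [1,2]. At finite size, measured by $\eta=1/N_A$, the shock is smoothed by viscous terms, and the mean field partition function solves the Klein–Gordon equation [3].

Giglio, Landolfi and Moro [4] used this correspondence to extend (1). They considered energies
$$\varepsilon=f(v)+\eta\,\varepsilon_1(v)\,v_x+\eta\,\varepsilon_2(v)\,v_t \tag{2}$$
and asked that $v=\sigma\eta\,\partial_x\log\varphi$, with $\sigma$ constant, linearise the conservation law. They obtained a four-parameter family, whose symmetries and solutions were studied in [5,6]. An, Giglio and Landolfi [7] have since solved models with a virial expansion of any order, again through C-integrable equations.

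The general problem was posed by Arsie, Lorenzoni and Moro [8,9], following the perturbative approach of Dubrovin, Liu and Zhang (see [10]). To a flux $f(v)+\eta A(v)v_x+\dots$ they attached the *viscous central invariant*
$$\sigma(v)=2A(v)/f''(v), \tag{3}$$
and conjectured that it determines an integrable law and its commuting flows up to Miura transformations. They verified this up to $O(\eta^6)$ and report a verification by Ekstrand up to $O(\eta^{12})$.

As far as we know, the conjecture has remained open, and existence to all orders was known only for constant and linear invariants. (The hodograph example of [4] also has a linear invariant: the formula given there reduces to $-\sigma u$.) Ferapontov, Novikov and Roustemoglou [11] computed a pair of commuting flows with arbitrary invariant up to order eight, and suggested that for $\sigma=v^2$ they belong to the hierarchy of no equation of finite order. The recent classification results [12,13] concern the dispersive case $A=0$.

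In this paper we solve the viscous problem. We make two assumptions:

i) as in [4], the equation of state reduces at $t=0$ to the hard core law $x=R/(v-b)$;

ii) the energy is an arbitrary formal gradient series with $f''\neq0$ and $A\ne0$, and its conservation law has commuting flows.

Assumption (ii) selects the equation and (i) selects the solution. We obtain three results.

**(A) Existence.** For every smooth $f$ and every smooth nowhere vanishing $\sigma$ there is an integrable energy $F_f$ with leading term $f$ and invariant $\sigma$. It is given by an explicit recursion, derived from the transformation (6) below.

**(B) Completeness.** Every viscous energy with one nondegenerate commuting flow is Miura equivalent to the corresponding $F_f$. In particular, the conjecture of [8,9] holds.

**(C) Finite order.** An integrable viscous model of finite order has $\sigma''=0$. The integrable viscous energies of the form (2) are exactly those in (21), and the models of [4] are the ones with $\sigma'=0$.

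Sections 2, 3 and 4 prove (A), (B) and (C), as statements about formal series in $\eta$. Section 5 constructs the Gibbs potential at finite $\eta$ and its thermodynamic limit. Section 6 treats two empirical equations of state, and Section 7 collects some remarks.

## 2. General model equations

### 2.1. Energies and normal forms

Let $\psi$ be the molar Gibbs potential divided by $T$. The first law reads $d\psi=\varepsilon\,dt+v\,dx$. We omit from $\varepsilon$ an additive function of $t$, which does not affect $v$.

Let $v$ range over an open interval $I$, and put $D=\eta\partial_x$ and $v_j=D^jv$. We give $v_j$ *degree* $j$, so that the degree counts powers of $\eta$. Let $\mathcal A_n$ be the polynomials of degree $n$ in $v_1,v_2,\dots$ with coefficients in $C^\infty(I)$, and let $\mathcal A=\prod_{n\ge0}\mathcal A_n$.

An *energy* is an element $F=f(v)+A(v)v_1+\dots$ of $\mathcal A$. Along $\psi_t=F$ the operator $\eta\partial_t$ acts as the derivation $X_F$, and two flows commute when their bracket vanishes:
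$$X_F=\sum_{j\ge0}(D^{j+1}F)\frac{\partial}{\partial v_j},\qquad [F,G]=X_FG-X_GF. \tag{4}$$
Each $X_F$ commutes with $D$, and the energies $1$ and $v$ commute with all others. We call $F$ *viscous* if $f''$ and $A$ vanish nowhere. As in [8], $F$ is *integrable* if every $g\in C^\infty(I)$ is the leading term of some $G$ with $[F,G]=0$.

A *Miura transformation* is a change of potential $\tilde\psi=\psi+\eta M$ with $M\in\mathcal A$. It gives
$$\tilde v=v+DM,\qquad \tilde F=F+X_FM, \tag{5}$$
where $\tilde F$ is to be rewritten in terms of $\tilde v$. These transformations form a group that preserves the bracket and the coefficients $f$ and $A$.

We recall the normal form of [8, Section 3], for $f''\ne0$. If $M\in\mathcal A_{n-1}$ with $n\ge2$, the lowest term of $F$ that changes is the one of degree $n$. It changes by $\delta_fM$, where $\delta_f=X_{f(v)}-f'(v)D$. This derivation satisfies $\delta_fv=0$, $\delta_fv_1=f''v_1^2$ and
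$$\delta_fv_j=(j+1)f''v_1v_j+(\text{terms in }v,\dots,v_{j-1}),\qquad j\ge2.$$
Order monomials by their exponents, starting from the highest derivative. Then $\delta_f$ multiplies a nonconstant monomial by a positive multiple of $f''v_1$, up to lower monomials. By triangularity:

**(N)** *For $n\ge2$, the map sending $M$ to the part of $\delta_fM$ divisible by $v_1$ is a bijection from $\mathcal A_{n-1}$ onto $v_1\mathcal A_{n-1}$.*

Proceeding degree by degree, one can therefore bring any viscous energy to a *normal form*, in which no term of degree $\ge2$ contains $v_1$.

### 2.2. An implicit Cole–Hopf transformation

Fix smooth functions $f$ and $\sigma$ on $I$, with $\sigma$ nowhere zero. For a positive measure $\mu$ of compact support in $I$, define $\psi(x,t)$ by
$$Z(x,t,\psi):=\int\exp\left[\frac{xw+tf(w)-\psi}{\eta\,\sigma(w)}\right]d\mu(w)=1 . \tag{6}$$
For constant $\sigma$ this is the Cole–Hopf formula $\psi=\sigma\eta\log\varphi$. In general $\psi$ cannot be taken out of the integral, but $Z$ remains linear in $\mu$.

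By (6), the integrand defines a probability measure in $w$. Write $\langle\cdot\rangle$ for its average and put $v=\psi_x$. Differentiation gives
$$\langle1\rangle=1,\qquad D\langle h\rangle=\langle(D+\kappa)h\rangle,\qquad \kappa=\frac{w-v}{\sigma(w)}, \tag{7}$$
together with $\psi_t=\langle f/\sigma\rangle/\langle1/\sigma\rangle$. Inside averages, $f$ and $\sigma$ are functions of $w$. We now show that (7) determines all averages as formal series in the derivatives of $v$, so that $\mu$ disappears from the equation for $\psi$.

### 2.3. The hierarchy

Define $\mathcal B$ like $\mathcal A$, but with coefficients that are smooth functions of $(v,w)\in I\times I$. The derivations $D$ and $X_F$ act on $\mathcal B$ at fixed $w$. Put
$$\operatorname{ev}h=h|_{w=v},\qquad Qh=(h-\operatorname{ev}h)/\kappa .$$
The quotient is smooth, and both maps are $\mathcal A$-linear and preserve degree.

A *functional* is an $\mathcal A$-linear map $\Lambda:\mathcal B\to\mathcal A$ that does not lower degree. By the Leibniz rule, $[D,\Lambda]=D\Lambda-\Lambda D$ is again a functional. If $\Lambda$ raises degree by at least $n$, then $[D,\Lambda]$ raises it by at least $n+1$.

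Call $\Lambda$ *flat* if $D\Lambda=\Lambda(D+\kappa)$. Since $h=\operatorname{ev}h+\kappa Qh$, a flat functional satisfies
$$\Lambda=\Lambda(1)\operatorname{ev}+[D,\Lambda]\,Q. \tag{8}$$
If $\Lambda(1)=0$, iterating (8) shows that $\Lambda$ raises degree by an arbitrary amount. Hence *a flat functional that vanishes on $1$ is zero*.

Conversely, define
$$\Lambda_0=\operatorname{ev},\qquad\Lambda_{n+1}=[D,\Lambda_n]\,Q,\qquad\langle h\rangle=\sum_{n\ge0}\Lambda_nh. \tag{9}$$
The sum $\Lambda=\sum\Lambda_n$ is well defined and satisfies $\Lambda=\operatorname{ev}+[D,\Lambda]Q$. Applying this to $1$ and to $\kappa h$, and using $Q1=0$ and $Q(\kappa h)=h$, gives (7). Until Section 5, $\langle\cdot\rangle$ denotes this formal average.

The series $\langle1/\sigma\rangle=1/\sigma(v)+\dots$ is invertible, so we may set
$$F_f=\frac{\langle f/\sigma\rangle}{\langle1/\sigma\rangle},\qquad\kappa_f=\frac{f(w)-F_f}{\sigma(w)}. \tag{10}$$
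Then $\langle\kappa_f\rangle=0$, and $F_f$ is linear in $f$. Moreover $F_1=1$, and $F_w=v$ because $\langle\kappa\rangle=0$.

To prove that these flows commute, let $X=X_{F_f}$. Since $X\kappa=-DF_f/\sigma(w)=D\kappa_f$, the operators $D+\kappa$ and $X+\kappa_f$ commute. The functional
$$h\longmapsto X\langle h\rangle-\langle(X+\kappa_f)h\rangle$$
is therefore flat. It vanishes on $1$, so it is zero. Taking $h=\kappa_g$, for which $\langle h\rangle=0$ and $Xh=-XF_g/\sigma(w)$, we obtain
$$X_{F_f}F_g=\frac{\langle\kappa_f\kappa_g\rangle}{\langle1/\sigma\rangle}. \tag{11}$$
The right side is symmetric in $f$ and $g$. Hence $[F_f,F_g]=0$ for all $f,g\in C^\infty(I)$.

It remains to find the invariant. Let $f[v,w]=(f(w)-f(v))/(w-v)$. From (9) and (7),
$$\langle h\rangle=\operatorname{ev}\big(h+(\sigma'h_w+\tfrac12\sigma h_{ww})v_1\big)+\dots,\qquad F_f-f(v)=\frac{D\langle f[v,w]\rangle-\langle Df[v,w]\rangle}{\langle1/\sigma\rangle}.$$
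These give
$$\begin{aligned}F_f={}&f+\tfrac12\sigma f''v_1+\big(\tfrac12\sigma\sigma'f''+\tfrac16\sigma^2f'''\big)v_2\\&+\big(\tfrac34\sigma\sigma''f''+\tfrac12\sigma\sigma'f'''+\tfrac18\sigma^2f''''\big)v_1^2+\dots\end{aligned} \tag{12}$$
So the invariant (3) is $\sigma$, and **(A) is proved**.

As a check, the Miura transformation with $M=-\frac34\sigma\sigma''v_1$ removes the term containing $\sigma''$. The remaining second order coefficients are the $B_1$ and $B_2$ computed in [8, Section 4].

## 3. Completeness of the family

Near a constant state, a viscous law is a perturbation of the Burgers equation. We first find the infinitesimal deformations of the two lowest nontrivial Burgers flows. We use the Gelfand–Dickey symbolic calculus and a divisibility argument of the kind introduced by Sanders and Wang [14].

### 3.1. Deformations of the Burgers flows

Put $u=v-v_*$ for a constant $v_*$. Give $u$ *weight* $1$ and $v_j$ weight $j+1$, and let $\mathcal P_n$ be the real polynomials of weight $n$ in $u,v_1,v_2,\dots$. Then $[\mathcal P_m,\mathcal P_n]\subset\mathcal P_{m+n}$. The word "degree" keeps its earlier meaning.

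Adjoin a variable $\varphi$ with $D\varphi=u\varphi$ and $X_U\varphi=U\varphi$, and put $\varphi_j=D^j\varphi$. The Burgers energies are
$$K_n=\varphi_n/\varphi=u^n+\tbinom n2u^{n-2}v_1+(\text{degree}\ge2)\ \in\mathcal P_n .$$
They freely generate the polynomial ring, since $K_n-D^{n-1}u$ involves only lower derivatives. From (4),
$$\varphi\,[K_n,U]=L_n(\varphi U),\qquad L_n=X_{K_n}-D^n,\qquad X_{K_n}\varphi_j=\varphi_{j+n}.$$

Write $\varphi=1+\chi$. For $n\ge1$, let $\mathcal S_n$ be the polynomials of weight $n$ in $\varphi_1,\varphi_2,\dots$ with coefficients in $\mathbb R[[\chi]]$, where $\varphi_j$ has weight $j$. The Euler operator $\mathcal N=\sum_{j\ge0}\varphi_j\,\partial/\partial\varphi_j$ commutes with every $L_n$, and
$$\varphi\,\mathcal P_n=\ker(\mathcal N-1)|_{\mathcal S_n}. \tag{13}$$
Indeed, on both sides the coefficient of a product of $r$ derivatives of $\varphi$ is an arbitrary constant times $\varphi^{1-r}$.

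Split an element of $\mathcal S_n$ according to the number $m$ of factors $\chi_j=D^j\chi$, $j\ge0$. Send $\chi_{j_1}\cdots\chi_{j_m}$ to the symmetrisation of $k_1^{j_1}\cdots k_m^{j_m}$. This identifies the components with $m$ factors with the homogeneous symmetric polynomials of order $n$ in $k_1,\dots,k_m$, their *symbols*. On symbols, $L_p$ is multiplication by $\sum k_i^p-(\sum k_i)^p$. In terms of elementary symmetric polynomials,
$$L_2=-2e_2,\qquad L_3=3(e_3-e_1e_2).$$
As $e_2\neq0$ for $m\ge2$, we have
$$\ker L_2|_{\mathcal S_n}=\mathbb R\varphi_n,\qquad\{U\in\mathcal P_n:[K_2,U]=0\}=\mathbb RK_n. \tag{14}$$

Now let $d\ge1$, and suppose that $U_2\in\mathcal P_{d+2}$ and $U_3\in\mathcal P_{d+3}$ satisfy
$$[K_2,U_3]=[K_3,U_2]. \tag{15}$$
For $m\ge3$ the polynomials $e_2$ and $e_3-e_1e_2$ are coprime in $\mathbb R[e_1,\dots,e_m]$. So (15) forces $e_2$ to divide the $m$-th symbol of $\varphi U_2$. For $m=2$ the same holds by (13): this component is a combination of products $\varphi_i\varphi_j$ with $i,j\ge1$, and $e_2=k_1k_2$. Therefore
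$$\varphi U_2=c_1\varphi_{d+2}+L_2\Theta\qquad\text{for some }\Theta\in\mathcal S_d,\ c_1\in\mathbb R .$$

Applying $\mathcal N-1$ and using (14), we find $(\mathcal N-1)\Theta=c_2\varphi_d$ for a constant $c_2$. Since $(\mathcal N-1)(\varphi_d\log\varphi)=\varphi_d$, formula (13) gives $\Theta=c_2\varphi_d\log\varphi+\varphi M$ with $M\in\mathcal P_d$. Also $L_2(\varphi_d\log\varphi)=u^2\varphi_d-2u\varphi_{d+1}$. Hence
$$U_2=c_1K_{d+2}+c_2\,(u^2K_d-2uK_{d+1})+[K_2,M]. \tag{16}$$
Subtracting a multiple of $K_d$ from $M$, we may assume that $M$ has no term of degree $0$. Then $[K_2,M]$ has only terms of degree $\ge2$.

Suppose in addition that $U_2$ has no term of degree $0$ and does not contain $v_1$. The term of degree $0$ in (16) is $(c_1-c_2)u^{d+2}$, so $c_1=c_2$. The term of degree $1$ is then
$$c_1\Big[\tbinom{d+2}2-2\tbinom{d+1}2+\tbinom d2\Big]u^dv_1=c_1u^dv_1,$$
so $c_1=c_2=0$. If $M\ne0$, let $M'$ be its component of lowest degree. The lowest component of $[K_2,M]$ is $\delta_{u^2}M'$, which contains $v_1$ by (N). This is excluded, so $M=0$. We have shown:

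**(R)** *If (15) holds, and $U_2$ has no term of degree $0$ and does not contain $v_1$, then $U_2=0$.*

### 3.2. Reduction to the models $F_f$

Let $F$ be viscous, with leading term $f$ and invariant $\sigma$. Suppose that $[F,G]=0$ for a single $G=g+\dots$ which is *nondegenerate*, meaning that $(g''/f'')'\neq0$ on a dense subset of $I$. Every integrable $F$ has such a $G$, for instance with $g''=vf''$.

Bring $F$ to normal form and transform $G$ with it, keeping the same names. Likewise bring $F_f$ to a normal form $\hat F$, and let $\hat G$ be the transform of $F_g$. We claim that $F=\hat F$.

Take $v_*$ with $(g''/f'')'(v_*)\ne0$, and expand all coefficients in Taylor series in $u=v-v_*$. In both pairs we may rescale the two energies, add a multiple of the first to the second, add affine functions of $v$, and rescale $D$. These operations preserve commutativity and normal forms. So we may assume
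$$f=u^2+O(u^3),\qquad g=u^3+O(u^4),\qquad\sigma(v_*)=1 .$$
Then $F$ and $\hat F$ equal $K_2$ up to terms of higher weight. The components of lowest weight of $G$ and $\hat G$ commute with $K_2$. By (14) and the form of $g$, both equal $K_3$.

Suppose the Taylor expansions of the two pairs differ. Let $U_2$ be the component of weight $d+2$ of $F-\hat F$, and $U_3$ the component of weight $d+3$ of $G-\hat G$. Choose the least $d\ge1$ for which they are not both zero. The component of weight $d+5$ of
$$0=[F,G]-[\hat F,\hat G]=[F-\hat F,\hat G]+[F,G-\hat G]$$
is equation (15).

The energies $F$ and $\hat F$ are in normal form and agree in degrees $0$ and $1$, so (R) gives $U_2=0$. By (14), $U_3$ is then a multiple of $K_{d+3}$. It has no term of degree $0$, so it vanishes too. This is a contradiction.

Thus the coefficients of $F$ and $\hat F$ agree at $v_*$. By density and continuity they agree on $I$, and **(B) is proved**.

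The commuting flows are determined as well. If two of them had the same leading term, the lowest component of their difference would be annihilated by $\delta_f$, contrary to (N). Together with (A), this gives the classification:

*For each $f$ with nowhere vanishing $f''$, the invariant (3) is a bijection from the Miura classes of integrable viscous energies with leading term $f$ onto the nowhere vanishing smooth functions on $I$. The energies commuting with $F_f$ are exactly the $F_g$.*

## 4. Extended van der Waals models of finite order

### 4.1. The dispersion relation

For $U\in\mathcal A$, the symbol of its linearisation at a constant state is
$$U^\flat(v,k)=\sum_{j\ge0}k^j\,\frac{\partial U}{\partial v_j}\Big|_{v_1=v_2=\dots=0}.$$
Linearising (5) gives $\tilde F^\flat(1+kM^\flat)=F^\flat(1+kM^\flat)$. So $F^\flat$ is a Miura invariant, as observed in [9].

To compute it, put $\lambda(h)=\langle h\rangle^\flat$ for $h=h(w)$, and freeze $v$. By (9), each coefficient of $\lambda(h)$ involves finitely many derivatives of $h$ at $w=v$. Hence $\lambda$ extends to $\mathbb R[[w-v,k]]$, linearly over $\mathbb R[[k]]$. Linearising (7) gives
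$$\lambda(1)=0,\qquad\lambda\big((\kappa-k)h\big)=h|_{w=v}/\sigma(v).$$

Let $W(v,k)$ be the formal solution of $\kappa=k$, that is, of $W=v+k\sigma(W)$. We can write $h=h(W)+(\kappa-k)\tilde h$, and setting $w=v$ gives $\tilde h|_{w=v}=(h(W)-h(v))/k$. Thus $\lambda(h)=(h(W)-h(v))/(k\sigma(v))$. By (10) and (B), every integrable viscous energy satisfies
$$F^\flat=\frac{f(W)-f(v)}{W-v},\qquad W=v+\sum_{n\ge1}\frac{k^n}{n!}\frac{d^{n-1}\sigma^n}{dv^{n-1}}. \tag{17}$$
The series is Lagrange's inversion formula. For $f=v^2$, this proves for every $n$ the expression for the coefficient of $v_n$ found in [8,9] for $n\le5$.

### 4.2. Finite order forces an affine invariant

We say that $F$ has *finite order* if it satisfies a relation
$$F=H(v,v_1,\dots,v_N,DF,\dots,D^NF), \tag{18}$$
with $H$ smooth and expanded at the constant states. Since $DF=\eta v_t$, this covers (2) and all evolutionary conservation laws of finite order.

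Let $F$ be viscous, integrable and of finite order. Linearising (18) shows that $\Omega=kF^\flat$ is a quotient of polynomials in $k$, with smooth coefficients and with denominator equal to $1$ at $k=0$. Put $S=\sigma(W)$. Then $W_k=SW_v$ and $\Omega=(f(W)-f(v))/S$, so
$$\Omega_k-S\,\Omega_v=f'(v),\qquad S_k=SS_v,\qquad S(v,0)=\sigma(v).$$

Since $\Omega_v=kf''+O(k^2)$, the first equation shows that $S$ is rational in $k$ and smooth near $k=0$. It is therefore a classical solution of the second, and the method of characteristics gives $S=\sigma(v+kS)$ for small $k$. So for each $v$ the rational map
$$k\longmapsto(w,z)=\big(v+kS(v,k),\,S(v,k)\big) \tag{19}$$
parametrises the graph $z=\sigma(w)$ near $w=v$.

Near any $v_*$, the graph therefore lies on an irreducible complex algebraic curve $\Gamma$. For each $v$ near $v_*$, the map (19) with complex $k$ covers all but finitely many points of $\Gamma$. As $\sigma\ne0$, the curve is not the axis $z=0$, and we can choose such a $v$ with $(v,0)\notin\Gamma$.

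The point (19) lies on the line $w-v=kz$. Hence a generic line through $(v,0)$ meets $\Gamma$ in just one point. But a generic line through a point off $\Gamma$ meets it in $\deg\Gamma$ distinct points. So $\Gamma$ is a line, and $\sigma''=0$.

In particular, when $\sigma=v^2$, no $F_g$ with $g''\not\equiv0$ is Miura equivalent to an energy of finite order. This confirms the suggestion of [11] for equations of the form (18).

### 4.3. All integrable models of first order

With $A=\varepsilon_1+\varepsilon_2f'$, the ansatz (2) becomes
$$F-f=Av_1+\varepsilon_2\,D(F-f), \tag{20}$$
which has a unique solution $F\in\mathcal A$. Its linearisation is $F^\flat-f'=kA/(1-k\varepsilon_2)$.

Suppose $F$ is viscous and integrable. Then $\sigma=\alpha+\beta v$, and $s=W-v$ satisfies $k=s/(\sigma+\beta s)$. Comparison with (17) gives
$$\frac{f''}2s+\frac{f'''}6s^2+\frac{f''''}{24}s^3+\dots=\frac{f''}2\,\frac s{1-rs},\qquad r=\frac{\varepsilon_2-\beta}\sigma .$$
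Hence $r=f'''/(3f'')$ and $3f''f''''=4(f''')^2$. The last equation says that $\ell=(f'')^{-1/3}$ is affine. We have found the necessary conditions
$$\sigma''=\ell''=0,\qquad f''=\ell^{-3},\qquad\varepsilon_2=\sigma'-\sigma\frac{\ell'}\ell,\qquad\varepsilon_1=\tfrac12\sigma f''-\varepsilon_2f'. \tag{21}$$

For sufficiency we exhibit a Miura transformation $V=v+DM$ taking $F_f$ to the solution of (20). Translating $v$, rescaling $F$ and adding an affine function to $F$ all preserve the form of (20) and (21). So it is enough to treat $f=v^2$ and $f=1/v$.

For affine $\sigma$, linearity gives $F_\sigma=\sigma(v)$, so $\langle1/\sigma\rangle=1/\sigma(v)$. For $h=h(w)$, equations (10) and (7) then read
$$\langle h\rangle=\frac{F_{\sigma h}}{\sigma(v)},\qquad D\langle h\rangle=\frac{F_{wh}-vF_h}{\sigma(v)}. \tag{22}$$
We also use $X_{F_f}V=D\tilde F$, which follows from (5).

*The case $f=v^2$.* Put $V=\langle w\rangle$. By (22),
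$$V=\frac{\alpha v+\beta F_f}{\sigma(v)},\qquad DV=\frac{F_f-v^2}{\sigma(v)}.$$
It follows that $V=v+\beta DV$ and $F_f=V^2+(\alpha-\beta V)DV$. With $M=\beta V$ we obtain
$$\tilde F=V^2+(\alpha-\beta V)DV+\beta D\tilde F .$$

*The case $f=1/v$.* Put $1/V=\langle1/w\rangle$. By (22),
$$\frac1V=\frac{\alpha F_f+\beta}{\sigma(v)},\qquad D\frac1V=\frac{1-vF_f}{\sigma(v)}.$$
It follows that $v/V+\alpha D(1/V)=1$ and $F_f=1/V-\beta D(1/V)$. The first identity says that $V=v+DM$ with $M=-\alpha\log|V|$. The second then gives
$$\tilde F=\frac1V+\frac\beta{V^2}DV-\frac\alpha VD\tilde F .$$

In both cases the coefficients are those of (21), and **(C) is proved**.

Up to an affine term in $f$, the viscous models of [4] are the case $\beta=0$. The larger family already appears for the van der Waals energy $f=-a/v$, where the general integrable viscous law of the form (2) is
$$v_t+\partial_x\left[\frac av+\eta\Big(\frac{\alpha\,v_t}v+\frac{\beta a\,v_x}{v^2}\Big)\right]=0. \tag{23}$$
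For $\beta=0$ this is the equation of [3], and for $\alpha=0$ it is an equation of Calogero recalled in [8]. The choice $f=v^2$, $\sigma=v$ in (21) gives the viscous Camassa–Holm equation studied in [8].

## 5. Thermodynamic limit and phase coexistence

We now impose assumption (i). Take $I=(b,\infty)$ with $b>0$. Assume that $f$ is bounded below, that $\sigma\le-c<0$, and that both are $O(1+w)$ on $I$. For $x,t>0$ put
$$\Phi=xw+tf(w)-R\log(w-b),\qquad Z=\frac1{\sqrt\eta}\int_b^\infty\exp\left[\frac{\psi-\Phi}{\eta|\sigma(w)|}\right]\rho(w)\,dw. \tag{24}$$
Here $\rho=1$ if $\sigma$ is bounded, and $\rho=e^{-w/b}$ otherwise. This is (6) for a particular measure, and the growth conditions justify differentiation under the integral. For $\sigma=-R$ it gives the same volume as the partition function of [3,4].

The function $Z$ increases from $0$ to $\infty$ with $\psi$, and $Z_\psi>0$. So $Z=1$ defines a unique smooth $\psi(x,t;\eta)$. Since $Z$ is jointly convex in $(x,t,\psi)$, the set $\{Z\le1\}$ is convex and $\psi$ is concave. The compressibility is thus nonnegative at every finite size.

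Let $\psi_0=\min_w\Phi$. As $\eta\to0$, we have $Z\to\infty$ for fixed $\psi>\psi_0$. For fixed $\psi<\psi_0$ the function $(\Phi-\psi)/|\sigma|$ has a positive lower bound, so $Z\to0$. Hence $\psi\to\psi_0$. By concavity, $v=\psi_x$ tends to the minimiser of $\Phi$ wherever this is unique.

Minimisers satisfy the equation of state
$$x+tf'(v)=\frac R{v-b}, \tag{25}$$
in agreement with (i). Two phases $v_l<v_g$ coexist when both are minimisers. Then $\int_{v_l}^{v_g}\Phi_w\,dw=0$, which is Maxwell's rule. The limiting phase diagram is therefore independent of $\sigma$.

Next we check that $\psi$ solves the model equation near any point where the minimiser is unique and nondegenerate. For $\psi$ close to $\psi_0$, the function $(\Phi-\psi)/|\sigma|$ also has a unique nondegenerate global minimum. Its value $\Phi_*$ vanishes at $\psi=\psi_0$, and $\partial_\psi\Phi_*\neq0$. Laplace's method with parameters gives $Z=Be^{-\Phi_*/\eta}$, with $B>0$ smooth in $(x,t,\psi,\eta)$ up to $\eta=0$. The implicit function theorem, applied to $\Phi_*=\eta\log B$, shows that $\psi$ is smooth up to $\eta=0$.

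Insert in the averages a cutoff in $w$ equal to $1$ near the minimiser. This preserves the second identity in (7), and changes $\langle1\rangle$, $\langle1/\sigma\rangle$ and $\langle f/\sigma\rangle$ only by exponentially small terms. The averages are quotients of Laplace integrals with the same exponent, so they too are smooth up to $\eta=0$. Their Taylor series in $\eta$ satisfy (7), hence (8), and therefore equal (9) evaluated on $v(x,t;\eta)$. Thus *$\psi_t=F_f$ holds to all orders in $\eta$*.

For the models (21) more is true. The identities (22) hold for the actual averages, so the function $V$ of Section 4.3 solves the conservation law with flux (2) exactly, for every $\eta>0$.

The invariant $\sigma$ shows up in the rounding of the transition. Suppose that at $(x_0,t)$ there are exactly two minimisers $v_l<v_g$, both nondegenerate. Put $x=x_0+\eta\xi$ and $\psi=\psi_0(x_0,t)+\eta y$. By Laplace's formula, the equation $Z=1$ tends to
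$$\sum_{i=l,g}\rho(v_i)\sqrt{\frac{2\pi|\sigma(v_i)|}{\Phi_{ww}(v_i)}}\;\exp\left[\frac{y-\xi v_i}{|\sigma(v_i)|}\right]=1. \tag{26}$$
Monotonicity in $y$ gives convergence to the root $y(\xi)$, and concavity gives $v\to y'(\xi)$.

As $\xi\to+\infty$ the liquid term in (26) tends to $1$, so $y=\xi v_l+O(1)$. The gas term, and with it $y'-v_l$, then decays exponentially at the rate $(v_g-v_l)/|\sigma(v_g)|$. In the same way $v_g-y'$ decays as $\xi\to-\infty$ at the rate $(v_g-v_l)/|\sigma(v_l)|$. A constant invariant always gives a hyperbolic tangent, whereas the new models allow asymmetric profiles.

## 6. Comparison with empirical equations of state

The Soave–Redlich–Kwong [15] and Peng–Robinson [16] equations have the form
$$P=\frac{RT}{v-b}-\frac{a(T)}{q(v)},\qquad a(T)=a_c\Big[1+\gamma\big(1-\sqrt{T/T_c}\big)\Big]^2, \tag{27}$$
with $q=v(v+b)$ and $q=v^2+2bv-b^2$ respectively. The constant $\gamma$ depends on the acentric factor. In [4] their critical points are matched and their isotherms are approximated.

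Choose $f$ with $f'=1/q$, namely
$$f_{\rm SRK}=-\frac1b\log\Big(1+\frac bv\Big),\qquad f_{\rm PR}=-\frac1{2\sqrt2\,b}\log\frac{v+(1+\sqrt2)b}{v+(1-\sqrt2)b},$$
and replace the time $t$ by
$$\tau=a(T)/T=a_c\big[(1+\gamma)\sqrt t-\gamma\sqrt{t_c}\,\big]^2,\qquad t_c=1/T_c .$$
For $\gamma>0$ this is an increasing change of variable on the range $T<T_c(1+1/\gamma)^2$.

Both functions $f$ are bounded on $(b,\infty)$ and have $f''<0$, so the preceding sections apply. Equation (25) becomes $x+\tau/q(v)=R/(v-b)$, which is (27). Thus, for every $\sigma$ allowed in Section 5, the integrable model $\psi_\tau=F_f$ has the empirical equation of state, completed by Maxwell's rule, as its exact thermodynamic limit. Its internal energy is $\tau'(t)F_f$. For constant $\sigma$ this is just the mean field integral of [3,4] with a different energy.

In both cases $f''=-q'/q^2$ has two distinct poles, so it is not of the form $\ell^{-3}$. By (C), no integrable viscous model of the form (2) has either leading term. Terms of higher order are necessary.

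## 7. Concluding remarks

We have classified the integrable viscous extensions of the van der Waals model. The function $f$ fixes the phase diagram, the function $\sigma$ governs the finite size corrections, and there are no other invariants. Linearisability, which was a hypothesis in [4], follows in the form (6) from the existence of a single nondegenerate commuting flow.

The exponential in (24) can be read as the Boltzmann weight of a domain with molar volume $w$, containing $R/(\eta|\sigma(w)|)$ particles, at molar chemical potential $T\psi$. The condition $Z=1$ then resembles the equation that fixes the free energy in Lifson's theory of chains of independent domains [17]. This suggests that $\sigma$ measures a density dependent domain size, although we have not derived it from a microscopic Hamiltonian.

We do not claim that the series $F_f$ converges. The arguments also use $\sigma\neq0$ throughout, so they do not cover zeros of the viscosity or the dispersive conjectures of [9].
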